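\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\noindent{\LARGE\bf Regularization and synchronization by additive noise for the quasi-geostrophic equation on the sphere\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}

We show that one additive Brownian motion, acting with intensity $\sigma$ on one spherical harmonic, prevents blow-up for the quasi-geostrophic equation on $\Sp$. This holds for every dissipation exponent $\alpha\in(0,1)$, and so in the whole supercritical range. With probability at least $1-C\exp(-c\sigma^{2/3})$, all solutions starting in a given, arbitrarily large ball of $H^3$ are global. With a persistent force and a further smooth noise, they remain regular for stretched exponentially long times with high probability, and they attract all Leray--Hopf solutions exponentially. For $\alpha>\frac12$ and large $\sigma$, the random attractor is almost surely a single point, however small the viscosity. The noise creates fast Rossby waves, and an arithmetic argument shows that their resonant triads transfer no energy between scales.

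\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H50, 37L55, 35Q86}

\noindent{\footnotesize{\bf Keywords}: quasi-geostrophic equation; supercritical dissipation; regularization by noise; synchronization by noise; random attractors; resonances.}

\section{Introduction}

The subject of this paper is the stochastic quasi-geostrophic equation on the unit sphere $\Sp\subset\mathbb R^3$,
\begin{equation}\label{sqg}
d\theta+\big(u\cdot\nabla\theta+\kappa(-\Delta)^\alpha\theta\big)dt=f\,dt+dW+\sigma x_3\,d\beta,\qquad \theta(0)=\theta_0,
\end{equation}
in which the scalar $\theta$ has mean zero and the velocity is
\begin{equation}
u=\nabla^\perp(-\Delta)^{-1/2}\theta .
\end{equation}
Here $0<\alpha<1$, $\kappa>0$, $f$ is a force, and $W$ is a spatially smooth Wiener process, possibly zero. The real Brownian motion $\beta$ acts with intensity $\sigma>0$ on the spherical harmonic $x_3$. The equation is subcritical, critical or supercritical according as $\alpha>\frac12$, $\alpha=\frac12$ or $\alpha<\frac12$.

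The equation describes the boundary temperature of a rotating stratified fluid, and it is a standard test case for the regularity problems of three dimensional flows. Without noise, smooth solutions are global when $\alpha\ge\frac12$; see \cite{Re95,CV10,KNV07}, and \cite{ACM18} for the sphere. No such result is known for $\alpha<\frac12$. For the stochastic equation on the torus with $\alpha>\frac12$, Zhu and Zhu \cite{ZZ13} constructed a random attractor. Following Mattingly \cite{M99}, they proved that it is a point if $\kappa$ is large compared with the noise. In both results it is the dissipation that controls the dynamics. This leaves two questions. Can additive noise produce regular long time dynamics below the critical exponent? And can it make the attractor trivial when the viscosity is small?

Regularization of fluid equations is by now well established for multiplicative noise. We mention transport noise \cite{FL21,FGL21,BGM24,A26} and random diffusion \cite{BNSW18}. Additive noise has been much harder to exploit, as discussed in \cite{FL21}. Chen \cite{C26} recently regularized the Navier--Stokes equations by a noise of additive type, whose random coefficients are built from the initial datum. Synchronization by additive noise is usually derived from order preservation, from a gradient structure, or from a known negative Lyapunov exponent; see \cite{FGS17}. None of these is available for \eqref{sqg}.

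We answer both questions positively for \eqref{sqg}. First let $W=0$, and let $\alpha\in(0,1)$, $\kappa$ and $R$ be arbitrary. On one event of probability at least $1-C\exp(-c\sigma^{2/3})$, all data of size $R$ in $H^3$, and all forces of size and duration $R$, give global solutions (Theorem \ref{global}). The datum and the force may be chosen after the Brownian path is known. The event has positive probability for every $\sigma>0$, and the exponent $\frac23$ is optimal for the estimate we obtain (Proposition \ref{sharp}). To our knowledge this is the first result in which an additive Wiener process gives large data regularity for the supercritical equation.

Next we allow any $W$ and any force bounded in $H^3$. With high probability, the solutions stay regular up to a time $\exp(c\sigma^{\delta_0})$, where $\delta_0>0$. During that time they attract every Leray--Hopf solution exponentially, although weak solutions are not known to be unique (Theorem \ref{sync}). Finally, for $\alpha>\frac12$ we remove the large viscosity hypothesis of \cite{ZZ13}. For every $\kappa$, every smooth steady $f$ and every $W$, the random attractor is almost surely one point once $\sigma$ is large (Theorem \ref{point}).

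The main difficulty is that the noise creates no extra dissipation, while for $\alpha<\frac12$ the existing dissipation cannot absorb the nonlinear term. What the noise does create is a rigid rotation with a large random speed of changing sign. Perturbations of this rotation are Rossby waves, with frequencies proportional to $m/\sqrt{l(l+1)}$. We determine all their resonant triads, and find that the resonant part of the nonlinearity conserves every Sobolev norm (Lemma \ref{res}). The other interactions among finitely many modes average out, outside an event of very small probability (Lemma \ref{prob}). The dissipation then has to absorb only a high frequency tail, and any $\alpha>0$ suffices for that.

Resonant averaging under an imposed fast rotation goes back to Babin, Mahalov and Nicolaenko \cite{BMN99}; stochastic versions are in \cite{FM12,KM14}. Wirosoetisno \cite{W13} showed that such a rotation makes the Navier--Stokes attractor on $\Sp$ a point, and Lemma \ref{res}(i) is the analogue of his non-resonance lemma. Cannone, Miao and Xue \cite{CMX11} treated the supercritical equation on $\mathbb R^2$ with a large dispersive term, using dispersive decay, which is absent on a compact surface. Measuring the effect of a random path by oscillatory integrals is an idea we take from \cite{CG15}.

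Our method has two limitations. It needs the sphere, because on the flat torus the lowest mode generates a shear and not a rigid motion. Also, for $\alpha\le\frac12$ our conclusions hold with high probability, not almost surely.

Section 2 fixes the notation and the notions of solution. Section 3 proves regularity, Section 4 treats weak solutions, and Section 5 treats the random attractor. Two standard lemmas are proved in the Appendix.

\section{The basic set-up}

Let $H$ be the space of real $L^2$ functions on $\Sp$ with mean zero, with norm $|\cdot|$ and inner product $\la\cdot,\cdot\ra$. Put $\Lambda=(-\Delta)^{1/2}$. The space $H^s$ has inner product $\la g,h\ra_s=\la\Lambda^sg,\Lambda^sh\ra$ and norm $\|\cdot\|_s$. On the space $E_l$ of spherical harmonics of degree $l\ge1$, the operator $\Lambda$ equals
\[
\lambda_l=\sqrt{l(l+1)} .
\]
Let $\varphi$ be the longitude. We use an orthonormal basis $Y_l^m$, $|m|\le l$, of the complexification of $E_l$ with $\partial_\varphi Y_l^m=imY_l^m$. We write $P_N$ for the projection onto $E_1\oplus\dots\oplus E_N$, $g_N$ for $P_Ng$, and $\Pi$ for the average over $\varphi$. Set
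\[
A=\kappa\Lambda^{2\alpha},\qquad \mu=\kappa\lambda_1^{2\alpha}.
\]
Then $Ax_3=\mu x_3$ and $\kappa\|g\|_{s+\alpha}^2\ge\mu\|g\|_s^2$. The following hypothesis is in force throughout.

\medskip
\noindent{\bf Hypothesis (E).} $\beta$ is a two-sided standard Brownian motion, and $W$ is an independent two-sided Wiener process with values in $H^s$ for every $s$.
\medskip

We work on the canonical space $(\Omega,\mathcal F,P)$ with the ergodic Wiener shifts $\vartheta_t$, and put $\cW=W+\sigma\beta x_3$. Constants $C,c>0$ never depend on $\sigma$, $N$ or $T$.

Define $\nabla^\perp g=\nabla g\times x$ and $\{g,h\}=\nabla^\perp g\cdot\nabla h$. Then $\{x_3,h\}=\partial_\varphi h$, and $\int\{g,h\}k$ is antisymmetric in $g,h,k$. The nonlinear term in \eqref{sqg} is $Q(\theta,\theta)$, where
\[
Q(g,h)=\tfrac12\big(\{\Lambda^{-1}g,h\}+\{\Lambda^{-1}h,g\}\big).
\]
Let $\|g\|_*=\|g\|_{C^1}+\|\Lambda^{-1}g\|_{C^2}$, so that $\|g\|_*\le C\|g\|_3$. The next two lemmas are proved in the Appendix.

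\begin{lemma}\label{prod}
For smooth $g,h,k$ and every integer $s\ge3$,
\begin{gather}
\la Q(g,g),g\ra=0,\qquad 2\la Q(g,h),h\ra=-\la Q(h,h),g\ra,\label{Q1}\\
|\la Q(g,h),k\ra|\le C|g|\,|h|\,\|k\|_{5/2},\label{Q2}\\
|\la Q(g,g),g\ra_s|\le C_s\|g\|_*\|g\|_s^2,\label{Q3}\\
|\la Q(g,h),g\ra_s|\le C_s\|h\|_{s+1}\|g\|_s^2,\qquad \|Q(g,h)\|_{s-1}\le C_s\|g\|_s\|h\|_s .\label{Q4}
\end{gather}
\end{lemma}

\begin{lemma}\label{pos}
For $p\ge2$ and smooth $g\in H$ we have $\int|g|^{p-2}g\,Ag\ge c\|g\|_{L^p}^p$.
\end{lemma}

By \eqref{Q2}, $Q$ extends to a bounded map $H\times H\to H^{-3}$. We solve \eqref{sqg} for fixed $\omega$, with $f\in L^\infty(0,T;H^3)$. Call $k$ a \emph{comparison function} if $k-\cW\in L^\infty(0,T;H^3)\cap W^{1,\infty}(0,T;H)$, and define its residual by
\[
\cR(k)=f-(k-\cW)'-Ak-Q(k,k).
\]

\begin{definition}
A \emph{strong solution} is a comparison function with zero residual. A \emph{Leray--Hopf solution} is a weakly continuous $\theta:[0,T]\to H$ which lies in $L^2(0,T;H^\alpha)$, solves \eqref{sqg} in $H^{-3}$, and has the following property. There is a set $\cT\subset[0,T]$ of full measure, containing $0$, such that for $k=\cW$, $w=\theta-k$, $t_0\in\cT$ and $t\ge t_0$,
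\begin{equation}\label{LH}
\tfrac12|w(t)|^2+\kappa\int_{t_0}^t\|w\|_\alpha^2\,d\tau\le\tfrac12|w(t_0)|^2+\int_{t_0}^t\big(\la Q(w,w),k\ra+\la\cR(k),w\ra\big)d\tau .
\end{equation}
\end{definition}

This is the usual energy inequality for $\theta-\cW$. The Galerkin method gives a Leray--Hopf solution for each $\theta_0\in H$. A strong solution is a Leray--Hopf solution with $\cT=[0,T]$.

\begin{lemma}\label{rel}
A Leray--Hopf solution satisfies \eqref{LH} for every comparison function $k$.
\end{lemma}

\begin{proof}
By \eqref{Q1}, inequality \eqref{LH} says that the increment of $\frac12|\theta-k|^2$ is at most the integral of
\[
-\la A\theta,\theta-k\ra+\la Q(\theta,\theta),k\ra+\la f-(k-\cW)',\theta-k\ra .
\]
Put $\eta=\theta-\cW$ and $h=k-\cW$. Testing the equation with $P_nh$ and letting $n\to\infty$ gives
\[
\la\eta,h\ra'=\la f-A\theta-Q(\theta,\theta),h\ra+\la\eta,h'\ra .
\]
Insert this and the inequality for $k=\cW$ into $|\theta-k|^2=|\eta|^2-2\la\eta,h\ra+|h|^2$.
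\end{proof}

If $\theta$ is a strong solution and $\tilde\theta$ a Leray--Hopf solution, Lemma \ref{rel} and \eqref{Q2} give
\begin{equation}\label{ws}
|\tilde\theta(t)-\theta(t)|\le|\tilde\theta(t_0)-\theta(t_0)|\exp\Big(C\int_{t_0}^t\|\theta\|_3\,d\tau\Big),\qquad t_0\in\cT,\ t\ge t_0 .
\end{equation}
In particular a strong solution is unique among Leray--Hopf solutions.

Suppose that the solution maps $S(t,r;\omega)$ form a continuous stochastic flow on $H^3$. A \emph{random attractor} is a compact random set $\cA$ with $S(t,0;\omega)\cA(\omega)=\cA(\vartheta_t\omega)$ which almost surely attracts $S(0,r;\omega)B$ as $r\to-\infty$, for every bounded $B$.

\begin{proposition}[{\cite[Theorem 3.11]{CF94}}]\label{CF}
Suppose there is a compact random set which, for every bounded $B$, almost surely contains $S(0,r;\omega)B$ for all sufficiently negative $r$. Then a random attractor exists. It is the closure of the union over $B$ of the limit sets of $S(0,r;\omega)B$ as $r\to-\infty$.
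\end{proposition}

\section{Regularization by additive noise}

\subsection{Change of variables}

The linearization of the nonlinear term at $x_3$ is
\[
L=2Q(x_3,\cdot)=(\lambda_1^{-1}-\Lambda^{-1})\partial_\varphi .
\]
The group $U_r=e^{rL}$ multiplies $Y_l^m$ by $\exp(irm(\lambda_1^{-1}-\lambda_l^{-1}))$. It is therefore isometric on every $H^s$, and it commutes with $\Lambda$, $P_N$ and $\Pi$. Put
\[
Q_r(g,h)=U_rQ(U_{-r}g,U_{-r}h),\qquad b_r(g,h,k)=\la Q_r(g,h),k\ra .
\]
Lemma \ref{prod} holds for $Q_r$ uniformly in $r$, with $\|g\|_3$ in place of $\|g\|_*$. For a parameter $\gamma\ge1$ define
\begin{gather*}
a(t)=\sigma\int_0^te^{-\mu(t-\tau)}d\beta(\tau),\qquad \Phi(t)=\int_0^ta(\tau)\,d\tau,\\
y(t)=\int_0^te^{-(t-\tau)(A+\gamma)}U_{\Phi(\tau)}\,dW(\tau).
\end{gather*}
Since $Q(x_3,x_3)=0$, the function $\rho=\theta-ax_3$ solves
\[
d\rho+(A\rho+aL\rho+Q(\rho,\rho))dt=f\,dt+dW .
\]
Hence the substitution $\theta=ax_3+U_{-\Phi}(v+y)$ turns \eqref{sqg} into
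\begin{equation}\label{v}
v'+Av+Q_{\Phi}(v+y,v+y)=F,\qquad F=U_\Phi f+\gamma y,\qquad v(0)=\theta_0 .
\end{equation}
The intensity $\sigma$ now enters only through the phase $\Phi$.

\subsection{Resonances}

Extend $b_r$ complex trilinearly, and let $Y_j=Y_{l_j}^{m_j}$ for $j=1,2,3$. The integral $\int\{Y_1,Y_2\}Y_3$ vanishes unless $m_1+m_2+m_3=0$. Consequently
\begin{equation}\label{triad}
b_r(Y_1,Y_2,Y_3)=\frac{e^{ir\nu}}2\Big(\frac1{\lambda_{l_1}}-\frac1{\lambda_{l_2}}\Big)\int\{Y_1,Y_2\}Y_3,\qquad
\nu=\frac{m_1}{\lambda_{l_1}}+\frac{m_2}{\lambda_{l_2}}+\frac{m_3}{\lambda_{l_3}} .
\end{equation}
On finite sums of harmonics let $\bar b=\lim_{r\to\infty}r^{-1}\int_0^rb_\tau\,d\tau$. This form consists of the terms with $\nu=0$, and it obeys the bound \eqref{Q2}. Let $\Sigma_N$ be the set of nonzero values of $\nu$ with $l_1,l_2,l_3\le N$.

\begin{lemma}\label{res}
For finite sums of harmonics $g,h,k\in H$ and every $s$:
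\begin{enumerate}
\item[(i)] $\bar b(g,h,\Pi k)=0$;
\item[(ii)] $\bar b(g,g,k)=2\bar b(\Pi g,g,k)$;
\item[(iii)] $\bar b(g,g,\Lambda^{2s}g)=0$.
\end{enumerate}
Moreover $|\nu|\ge cN^{-12}$ for all $\nu\in\Sigma_N$.
\end{lemma}

\begin{proof}
[Step 1] We claim that if $l<l'$ and $\lambda_l\lambda_{l'}$ is an integer, then $l'>3l$. Since $(2l+1)^2-4\lambda_l^2=1$, we can write $2l+1=\cosh\tau_l$ and $2\lambda_l=\sinh\tau_l$ with $\tau_l>0$. Then
\[
\cosh(\tau_{l'}-\tau_l)=(2l+1)(2l'+1)-4\lambda_l\lambda_{l'}
\]
is an odd integer larger than $1$, so it is at least $3$. Thus
\[
2l'+1=\cosh\tau_{l'}\ge\cosh(\tau_{l'}-\tau_l)\cosh\tau_l\ge3(2l+1),
\]
which proves the claim.

[Step 2] Consider a triad for which \eqref{triad} is nonzero and $\nu=0$. Then $l_1\ne l_2$ and $\sum m_j=0$. The $m_j$ do not all vanish, because the bracket of two functions of $x_3$ is zero. The bracket of harmonics of degrees $l$ and $l'$ is a polynomial of degree at most $l+l'-1$. By antisymmetry, each $l_j$ is therefore less than the sum of the other two.

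Suppose that all $m_j$ are nonzero. If $l_i=l_j$ and $k$ is the third index, then $\nu=m_k(\lambda_{l_k}^{-1}-\lambda_{l_i}^{-1})$. All three degrees would then agree, which is excluded. So the degrees are distinct. Write $\lambda_{l_j}=n_j\sqrt{d_j}$ with $n_j\in\mathbb N$ and $d_j$ squarefree. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. As $\nu=0$, no value occurs exactly once among $d_1,d_2,d_3$, and hence $d_1=d_2=d_3$. By Step 1 the largest degree exceeds three times each of the others. This contradicts the triangle inequality.

Thus exactly one $m_j$ vanishes. The other two are opposite, and $\nu=0$ forces the corresponding degrees to agree. Since $l_1\ne l_2$, the only possibility, up to exchanging the indices $1$ and $2$, is
\[
m_1=0,\qquad m_2=-m_3\ne0,\qquad l_2=l_3 .
\]
This proves (i) and (ii). Writing $g^l$ for the component of $g$ in $E_l$, it also gives
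\[
\bar b(g,g,\Lambda^{2s}g)=2\sum_l\lambda_l^{2s}\,\bar b(\Pi g,g^l,g^l)=-\sum_l\lambda_l^{2s}\,\bar b(g^l,g^l,\Pi g)=0,
\]
where we used \eqref{Q1} and (i).

[Step 3] For $\nu\in\Sigma_N$, the number $\nu\lambda_{l_1}\lambda_{l_2}\lambda_{l_3}$ is a nonzero algebraic integer. It lies in the field $\mathbb Q(\lambda_{l_1}\lambda_{l_2},\lambda_{l_1}\lambda_{l_3})$, which has degree at most $4$. Its conjugates have modulus at most $CN^3$, and their product is a nonzero integer. So its modulus is at least $cN^{-9}$, and $|\nu|\ge cN^{-12}$.
\end{proof}

\subsection{Good time intervals}

For a path $g$ on an interval $I$ put
\[
[g]=\sup_I|g|+\sup_{t\ne t'\in I}\frac{|g(t)-g(t')|}{|t-t'|^{1/4}} .
\]
Let $\varepsilon_0\in(0,1]$ be a small constant depending only on $\alpha$ and $\kappa$. It is fixed in the proofs of Propositions \ref{abs} and \ref{contr}.

\begin{definition}
The interval $[0,T]$ is \emph{$N$-good} if every interval $I\subset[0,T]$ of length at most $1$ satisfies
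\begin{gather}
\Big|\int_Ie^{i\nu\Phi(t)}dt\Big|\le N^{-150}\quad\text{for all }\nu\in\Sigma_N,\label{G1}\\
\sup_I\|y\|_4\le\varepsilon_0,\qquad [y]\le N.\label{G2}
\end{gather}
\end{definition}

This is a property of the noise alone.

\begin{lemma}\label{avg}
Let $[0,T]$ be $N$-good and let $I\subset[0,T]$ have length at most $1$. Then all paths $g,h,k:I\to P_NH$ satisfy
\[
\Big|\int_I(b_{\Phi}-\bar b)(g,h,k)\,dt\Big|\le CN^{-21}[g][h][k].
\]
\end{lemma}

\begin{proof}
By \eqref{triad} and \eqref{Q2}, the integrand is a sum of at most $CN^6$ terms $e^{i\nu\Phi(t)}c(t)$ with $\nu\in\Sigma_N$ and $[c]\le CN^3[g][h][k]$. Divide $I$ into $N^{120}$ equal pieces, and freeze $c$ on each piece. Freezing costs at most $N^{-30}[c]$. By \eqref{G1}, the frozen integrals add up to at most $N^{120}N^{-150}[c]$.
\end{proof}

\begin{lemma}\label{prob}
There are $C,c>0$, depending on $\alpha$, $\kappa$ and the law of $W$, such that for $T\ge1$ and $N\ge C\gamma$,
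\[
P\big([0,T]\text{ is not $N$-good}\big)\le CTN^6\exp(-cN^{-608}\sigma^{2/3})+CT\exp(-c\sqrt\gamma).
\]
If $W=0$, the last term and the condition on $N$ can be dropped, and $[0,T]$ is $N$-good with positive probability for every $\sigma>0$.
\end{lemma}

\begin{proof}
[Step 1] Fix $\nu\ne0$, $\delta\in(0,1]$ and a unit interval $J\subset[0,\infty)$. Put $\xi=|\nu|\sigma$. We show that
\begin{equation}\label{LD}
P\Big(\sup_{I\subset J}\Big|\int_Ie^{i\nu\Phi}dt\Big|>\delta\Big)\le C\exp(-c\delta^4\xi^{2/3}).
\end{equation}
We may assume that $\delta^4\xi^{2/3}$ is large. Let $0\le t-t'\le1$. Given the noise up to time $t'$, the increment $\Phi(t)-\Phi(t')$ is Gaussian with variance
\[
\sigma^2\mu^{-2}\int_0^{t-t'}(1-e^{-\mu\tau})^2d\tau\ge c\sigma^2(t-t')^3 .
\]
Divide $J$ into $n=\lfloor c_*\delta^2\xi^{2/3}\rfloor$ equal intervals $I_j$, and put $X_j=n|\int_{I_j}e^{i\nu\Phi}dt|\in[0,1]$. Let $E_{(j)}$ denote expectation given the noise up to the left endpoint of $I_j$. If $c_*$ is small, then
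\[
E_{(j)}X_j^2\le n^2\iint_{I_j\times I_j}e^{-c\xi^2|t-t'|^3}dt\,dt'\le Cn\xi^{-2/3}\le\delta^2/16 .
\]
So $E_{(j)}X_j\le\delta/4$, and the Azuma--Hoeffding inequality gives
\[
P\Big(n^{-1}\sum_jX_j>\delta/2\Big)\le e^{-n\delta^2/32}.
\]
The supremum in \eqref{LD} is at most $n^{-1}\sum_jX_j+2/n$, and $2/n\le\delta/2$. This proves \eqref{LD}.

Now take $\delta=\frac12N^{-150}$, use $|\nu|\ge cN^{-12}$, and sum over $\nu\in\Sigma_N$ and over unit intervals covering $[0,T]$. This bounds the probability that \eqref{G1} fails by the first term in the lemma.

[Step 2] Let $Z(t)=\int_0^tU_\Phi\,dW$. Since $U_r$ is an isometry, the Burkholder--Davis--Gundy inequality gives $E\|Z(t)-Z(t')\|_4^p\le(Cp|t-t'|)^{p/2}$ for all $p\ge2$. Let $X$ be the supremum of $\|Z(t)-Z(t')\|_4/|t-t'|^{1/4}$ over $t,t'\in[0,T]$ with $0<|t-t'|\le1$. Kolmogorov's criterion gives $EX^p\le T(Cp)^{p/2}$ for $p\ge8$, and hence $P(X>r)\le CTe^{-cr^2}$. Integration by parts gives
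\[
y(t)=e^{-t(A+\gamma)}Z(t)+\int_0^t(A+\gamma)e^{-\tau(A+\gamma)}\big(Z(t)-Z(t-\tau)\big)d\tau .
\]
The operator in the integral has norm at most $C\tau^{-1}e^{-\gamma\tau/2}$. Therefore $\|y(t)\|_4\le C\gamma^{-1/4}X$. From $dy=-(A+\gamma)y\,dt+dZ$ we also get $[y]\le X+C\gamma\sup\|y\|_4$. Thus \eqref{G2} holds if $X\le c\gamma^{1/4}$ and $N\ge C\gamma$.

[Step 3] If $W=0$, then $y=0$. Condition \eqref{G1} holds for all $\Phi$ uniformly close to a linear function of sufficiently large slope. The law of $\Phi$ has full support in the continuous functions on $[0,T]$ that vanish at $0$, so this event has positive probability.
\end{proof}

\subsection{Absorption in $H^3$}

In the next proposition and in Proposition \ref{contr}, all constants depend only on $\alpha$ and $\kappa$. The proofs do not use that $a$, $\Phi$ and $y$ vanish at time $0$. Both propositions therefore apply on any subinterval of an $N$-good interval.

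\begin{proposition}\label{abs}
There are $C_0,C_1,q\ge1$ with the following property. Let $R\ge1$ and $N\ge C_0R^q$, and let $[0,T]$ be $N$-good. If $\|v(0)\|_3\le R$ and $\|F\|_3\le R$ on $[0,T]$, then \eqref{sqg} has a strong solution on $[0,T]$, and
\begin{equation}\label{H3}
\|v(t)\|_3^2\le e^{-\mu t}\|v(0)\|_3^2+C_1\int_0^te^{-\mu(t-\tau)}\big(\|F\|_3^2+\|y\|_4^2\big)d\tau+\frac1N .
\end{equation}
If also $\theta_0\in H^s$ and $f\in L^\infty(0,T;H^s)$ for an integer $s>3$, then $\theta\in L^\infty(0,T;H^s)$.
\end{proposition}

\begin{proof}
Let $v$ be the Galerkin approximation of \eqref{v} in $P_nH$, where $n\ge N$. The right side of \eqref{H3} is less than $M^2:=(3+2C_1/\mu)R^2$. By continuity, it suffices to prove \eqref{H3} as long as $\|v\|_3\le M$. We may assume $M\le N$. We have
\[
\frac12\frac d{dt}\|v\|_3^2+\kappa\|v\|_{3+\alpha}^2=-b_\Phi(v,v,\Lambda^6v)-\la2Q_\Phi(v,y)+Q_\Phi(y,y)-F,v\ra_3 .
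\]
By \eqref{Q4}, the last term is at most
\[
\Big(C\varepsilon_0+\frac\kappa4\Big)\|v\|_{3+\alpha}^2+\frac{C_1}2\big(\|F\|_3^2+\|y\|_4^2\big),
\]
and this fixes $C_1$. By \eqref{Q3}, the cubic form $b_r(g,g,\Lambda^6g)$ is bounded by $C\|g\|_3^3$. By polarization, the associated symmetric trilinear form is bounded on $H^3$. Hence
\[
|b_\Phi(v,v,\Lambda^6v)-b_\Phi(v_N,v_N,\Lambda^6v_N)|\le C\|v\|_3^2\|v-v_N\|_3\le CMN^{-\alpha}\|v\|_{3+\alpha}^2 .
\]
Choose $\varepsilon_0$, $C_0$ and $q$ so that $C\varepsilon_0+CMN^{-\alpha}\le\kappa/4$. Using Lemma \ref{res}(iii), we obtain
\begin{equation}\label{di}
\frac d{dt}\|v\|_3^2+\mu\|v\|_3^2\le C_1\big(\|F\|_3^2+\|y\|_4^2\big)-2(b_\Phi-\bar b)(v_N,v_N,\Lambda^6v_N).
\end{equation}
The equation gives $|v'|\le CM^2$. So on every interval $I\subset[0,t]$ of length at most $1$,
\[
[v_N]\le CN^2,\qquad [e^{-\mu(t-\cdot)}\Lambda^6v_N]\le CN^8e^{-\mu(t-\sup I)} .
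\]
Integrate \eqref{di} against $e^{-\mu(t-\tau)}d\tau$, and apply Lemma \ref{avg} on consecutive unit intervals. The last term contributes a geometric series with sum at most $CN^{-9}\le1/N$. This proves \eqref{H3} for the approximations.

The approximations are thus bounded in $L^\infty(0,T;H^3)\cap W^{1,\infty}(0,T;H)$. A subsequence converges in $C([0,T];H)$ to a solution of \eqref{v} satisfying \eqref{H3}. Once the $H^3$ norm is bounded, \eqref{Q3} and \eqref{Q4} give a linear differential inequality for $\|v\|_s^2$. This proves the last assertion.
\end{proof}

\begin{theorem}\label{global}
Let $\alpha\in(0,1)$, $\kappa>0$, $R\ge1$ and $W=0$. There are $C,c>0$, and for every $\sigma>0$ an event $\Omega_\sigma$, with
\[
P(\Omega_\sigma)>0,\qquad P(\Omega_\sigma)\ge1-C\exp(-c\sigma^{2/3}),
\]
on which the following holds. For all $\theta_0$ and $f$ with $\|\theta_0\|_3\le R$ and $\|f(t)\|_3\le R\mathbf 1_{[0,R]}(t)$, equation \eqref{sqg} has a global strong solution. It is smooth in space if the data are, and
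\[
\|\theta(t)-a(t)x_3\|_3\le Ce^{-\mu t/2},\qquad t\ge0 .
\]
If $f=0$, then in addition
\begin{equation}\label{nog}
\|\theta(t)-a(t)x_3\|_3^2\le\|\theta_0\|_3^2+1,\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Here $y=0$, $\|F\|_3=\|f\|_3$ and $\|\theta-ax_3\|_3=\|v\|_3$. For $t>R$ the Galerkin approximations satisfy
\[
\frac d{dt}\|v\|_3^2+2\mu\|v\|_3^2\le C\|v\|_3^3,
\]
whatever $\Phi$ is. So there is $r_0>0$ such that, once $\|v\|_3\le r_0$ at a time later than $R$, the quantity $e^{\mu t}\|v\|_3^2$ is nonincreasing. Choose $T>R$ and $N\ge C_0R^q$, depending only on $\alpha,\kappa,R$, so that the right side of \eqref{H3} is at most $r_0^2$ at $t=T$. Let $\Omega_\sigma$ be the event that $[0,T]$ is $N$-good. The theorem follows from Proposition \ref{abs} and Lemma \ref{prob}.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proposition}\label{sharp}
Let $f=0$ and $W=0$. There are a smooth $\theta_0$ and $C>0$ with the following property. For all $\sigma\ge1$, with probability at least $\exp(-C\sigma^{2/3})$, no strong solution on $[0,1]$ starting from $\theta_0$ satisfies \eqref{nog}.
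\end{proposition}

\begin{proof}
Take the harmonics $h^2=x_1x_2$, $h^3=5x_3^3-3x_3$ and $h^4=(7x_3^2-1)(x_1^2-x_2^2)$, of degrees $2,3,4$. The component of $\{h^3,h^2\}=(15x_3^2-3)(x_1^2-x_2^2)$ in $E_4$ is $\frac{15}7h^4$. For $h=h^2+h^3+h^4$, the number $b_0(h,h,\Lambda^6h)$ equals $\la\{h^2,h^3\},h^4\ra\neq0$ times
\[
(\lambda_2^{-1}-\lambda_3^{-1})\lambda_4^6+(\lambda_3^{-1}-\lambda_4^{-1})\lambda_2^6+(\lambda_4^{-1}-\lambda_2^{-1})\lambda_3^6>600 .
\]
The function $G(r,g)=-b_r(g,g,\Lambda^6P_4g)$ is continuous on $\mathbb R\times H$ and cubic in $g$. Replacing $h$ by $-h$ if necessary, we find $\varepsilon>0$ such that $G(r,g)\ge\varepsilon$ whenever $|r|\le\varepsilon$ and $|g-h|\le\varepsilon$.

Let $\theta_0=Mh$ with $M$ large. Suppose that \eqref{nog} holds on $[0,1]$ and that $\sup_{[0,1]}|\Phi|\le\varepsilon$. Then $|v'|\le CM^2$, so $|v(t)/M-h|\le\varepsilon$ for $t\le c/M$. For these $t$,
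\[
\frac12\frac d{dt}\|P_4v\|_3^2\ge\varepsilon M^3-CM^2 .
\]
Thus $\|P_4v\|_3^2$ increases by at least $c'M^2$, which contradicts \eqref{nog} for large $M$.

It remains to estimate the probability that $\sup_{[0,1]}|\Phi|\le\varepsilon$. Put $\mathcal I(t)=\int_0^t\beta\,d\tau$. From $\Phi'+\mu\Phi=\sigma\beta$ we get $\sup_{[0,1]}|\Phi|\le2\sigma\sup_{[0,1]}|\mathcal I|$. Khoshnevisan and Shi \cite{KS98} proved that $r^{2/3}\log P(\sup_{[0,1]}|\mathcal I|<r)$ has a finite negative limit as $r\to0$. Taking $r=\varepsilon/(2\sigma)$ completes the proof.
\end{proof}

\section{Synchronization of weak solutions}

We now compare the strong solution with an arbitrary Leray--Hopf solution. Resonant interactions can amplify their difference, but by Lemma \ref{res}(ii) only through its zonal part. By Lemma \ref{res}(i), the zonal part receives no resonant forcing. We exploit this triangular structure by giving the zonal part a large weight.

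\begin{proposition}\label{contr}
After enlarging $C_0$ and $q$, there is $c_0\in(0,\mu/2]$ with the following property. Under the hypotheses of Proposition \ref{abs}, let $\theta$ be the strong solution. Let $\tilde\theta=ax_3+U_{-\Phi}(\tilde v+y)$ be any Leray--Hopf solution with the same force. Then
\begin{equation}\label{L2}
|\tilde v(t)|^2\le e^{-\mu t}|\tilde v(0)|^2+CR^2,\qquad 0\le t\le T.
\end{equation}
Moreover, if $t_0\in\cT$ and $e^{-\mu t_0/2}|\tilde v(0)|\le R$, then
\begin{equation}\label{dec}
|\tilde\theta(t)-\theta(t)|\le CRe^{-c_0(t-t_0)}|\tilde\theta(t_0)-\theta(t_0)|,\qquad t_0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
[Step 1] For every $h\in H$ we have $\la Q(h,h),x_3\ra=0$, since for smooth $h$ this equals $-\la Lh,h\ra$. Apply Lemma \ref{rel} with $k=ax_3+U_{-\Phi}y$, whose residual is $U_{-\Phi}(F-Q_\Phi(y,y))$. The integrand on the right of \eqref{LH} is then at most $C\varepsilon_0|\tilde v|^2+CR|\tilde v|$. For small $\varepsilon_0$ we obtain
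\[
|\tilde v(t)|^2+\mu\int_{t_1}^t|\tilde v|^2d\tau\le|\tilde v(t_1)|^2+CR^2(t-t_1),\qquad t_1\in\cT,\ t\ge t_1 .
\]
As $\cT$ has full measure and contains $0$, this is a differential inequality in the sense of distributions. It gives \eqref{L2} for almost every $t$, and then for every $t$ by weak continuity.

[Step 2] Put $w=\tilde v-v=U_\Phi(\tilde\theta-\theta)$ and $g=v+y$. By \eqref{H3} and \eqref{L2}, we have $\|g\|_3\le M$ and $|w|\le M$ on $[t_0,T]$, where $M=CR$. The difference solves
\begin{equation}\label{weq}
w'+Aw+Q_\Phi(w,w+2g)=0
\end{equation}
in $H^{-3}$. For $n_0\le N$ and $D\ge1$ to be chosen, set
\[
\zeta=\Pi P_{n_0}w,\qquad V=|w|^2+D|\zeta|^2 .
\]
Let $I=[t_1,t]\subset[t_0,T]$ have length at most $1$, with $t_1\in\cT$. Apply Lemma \ref{rel} with $k=\theta$, and add the identity obtained by testing \eqref{weq} with $D\zeta$. This gives
\begin{multline}\label{V1}
\tfrac12V(t)-\tfrac12V(t_1)+\int_I\big(\kappa\|w\|_\alpha^2+D\mu|\zeta|^2\big)d\tau\\
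\le\int_I\big(b_\Phi(w,w,g)-Db_\Phi(w,w+2g,\zeta)\big)d\tau .
\end{multline}

First we replace $w$ and $g$ on the right by $w_N$ and $g_N$. We have $|w-w_N|\le N^{-\alpha}\|w\|_\alpha$ and $\|g-g_N\|_{5/2}\le N^{-1/2}M$, and also $\|\zeta\|_{5/2}\le Cn_0^3|w|$. By \eqref{Q2}, the integrand changes by at most
\begin{equation}\label{tail}
CDn_0^3MN^{-\alpha/2}\|w\|_\alpha^2 .
\end{equation}

Next we consider the resonant parts. By Lemma \ref{res}(i), $\bar b(w_N,w_N+2g_N,\zeta)=0$. By Lemma \ref{res}(ii),
\begin{align*}
|\bar b(w_N,w_N,g_N)|&\le CM|\Pi w|\,|w|\le CM\big(|\zeta|+n_0^{-\alpha}\|w\|_\alpha\big)|w|\\
&\le\frac\kappa4\|w\|_\alpha^2+\frac{D\mu}2|\zeta|^2,
\end{align*}
if we take $n_0=\lceil(C'M)^{1/\alpha}\rceil$ and $D=C'M^2$ with $C'$ large. Now enlarge $C_0$ and $q$ so that $n_0\le N$, $M\le N$, $D\le N^2$, and \eqref{tail} is at most $\frac\kappa4\|w\|_\alpha^2$.

The oscillating parts remain. By \eqref{weq} and \eqref{Q2}, $|w_N'|\le CN^4|w|$. So on $I$,
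\[
[\zeta]\le[w_N]\le CN^4\sup_I|w|\le CN^5,\qquad [g_N]\le CN^2 .
\]
By Lemma \ref{avg}, the oscillating parts contribute at most $CN^{-21}DN^{8}N^5\sup_I|w|^2\le CN^{-6}\sup_IV$. Hence, for large $C_0$, inequality \eqref{V1} yields
\begin{equation}\label{V2}
V(t)+\mu\int_{t_1}^tV\,d\tau\le V(t_1)+\frac1N\sup_{[t_1,t]}V .
\end{equation}

[Step 3] Applying \eqref{V2} to all endpoints in $[t_1,t]$ shows that $\sup_{[t_1,t]}V\le2V(t_1)$. The same holds with $t_1$ replaced by almost any $\tau\in[t_1,t]$, so $V(t)\le2V(\tau)$ for such $\tau$. Inserting both bounds in \eqref{V2} gives
\[
\Big(1+\frac\mu2(t-t_1)\Big)V(t)\le\Big(1+\frac2N\Big)V(t_1).
\]
If $N\ge16/\mu$ and $t-t_1\ge\frac12$, then $V$ contracts by the factor $(1+\mu/8)/(1+\mu/4)<1$. Iterate along points of $\cT$ with gaps in $[\frac12,1]$. Since $|w|^2\le V\le(1+D)|w|^2$, we obtain \eqref{dec}.
\end{proof}

\begin{theorem}\label{sync}
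Let $\alpha\in(0,1)$, $\kappa>0$ and $R\ge1$, and assume (E). There are $C,c,\delta_0>0$ such that for all $\sigma,T\ge1$ the following holds on an event of probability at least
\[
1-CT\exp(-c\sigma^{\delta_0}).
\]
For all $\theta_0$ and $f$ with $\|\theta_0\|_3\le R$ and $\sup_t\|f(t)\|_3\le R$, equation \eqref{sqg} has a strong solution $\theta$ on $[0,T]$. Every Leray--Hopf solution $\tilde\theta$ with the same force, and with any initial value in $H$, satisfies
\begin{equation}\label{all}
|\tilde\theta(t)-\theta(t)|\le C\sigma\big(1+|\tilde\theta(0)|\big)e^{-c_0t},\qquad 0\le t\le T .
\end{equation}
If $W=0$, one can take $\delta_0=\frac23$.
\end{theorem}

\begin{proof}
Choose
\begin{equation}\label{par}
\gamma=\sigma^{1/(2000q)},\qquad R'=R+\gamma,\qquad N=\lceil C_2R'^{\,q}\rceil,
\end{equation}
where $C_2\ge C_0$ is any sufficiently large constant. Then $N^{608}\le C\sigma^{1/3}$. By Lemma \ref{prob}, $[0,T]$ is $N$-good with the stated probability, with $\delta_0=1/(4000q)$. If $W=0$, take $R'=R$ instead. Then $N$ does not depend on $\sigma$, and $\delta_0=\frac23$.

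On the good event $\|F\|_3\le R'$, so Propositions \ref{abs} and \ref{contr} apply with $R'$. Put $t_*=\frac2\mu\log(1+|\tilde\theta(0)|)$, and note that $e^{c_0t_*}\le1+|\tilde\theta(0)|$. For $t\le t_*+1$, estimate \eqref{all} follows from \eqref{H3} and \eqref{L2}. For larger $t$, apply \eqref{dec} with some $t_0\in\cT\cap[t_*,t_*+1]$. At that time the distance is at most $CR'$, and $R'^{\,2}\le C\sigma$.
\end{proof}

In particular we may take $T=\exp(\frac c2\sigma^{\delta_0})$. With probability at least $1-C/T$, all Leray--Hopf solutions starting in the ball of $H$ of radius $e^{c_0T/2}$ then end within $C\sigma e^{-c_0T/2}$ of a single element of $H^3$. For $\alpha\le\frac12$ this is our substitute for a one-point attractor.

\section{The triviality of the random attractor}

In this section $\alpha>\frac12$, $\sigma\ge1$, and $f$ is smooth and independent of time. Constants may depend on $f$ and on the law of $W$. On an infinite time interval, periods that are not good do occur. We show that trajectories separate during these periods at a rate only polynomial in $\sigma$, which is too slow to compensate for their rarity. The required bound comes from the $L^p$ method of \cite{ZZ13}, with the dependence on $\sigma$ made explicit.

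\begin{lemma}\label{poly}
Equation \eqref{sqg} generates a continuous stochastic flow $S$ on $H^3$. There are $d\ge1$, independent of $\sigma$, and a random variable $K$ with $(EK^2)^{1/2}\le C\sigma^{2d}$ for which the following holds. Put $K_n=K\circ\vartheta_n$. Almost surely, for every bounded $B\subset H^3$, the estimate
\begin{equation}\label{Kn}
\sup_{\theta_0\in B}\ \sup_{n\le t\le n+1}\|S(t,r;\omega)\theta_0\|_4\le K_n
\end{equation}
holds for each $n\in\mathbb Z$ and all sufficiently negative $r$. It also holds for $r=0$ and all sufficiently large $n$.
\end{lemma}

\begin{proof}
[Step 1] For $\Gamma\ge1$ let $z$ be the stationary solution of $dz+(A+\Gamma)z\,dt=d\cW$. For a spatially smooth solution $\theta$, the function $\eta=\theta-z$ solves
\[
\eta'+A\eta+u\cdot\nabla\eta=-u\cdot\nabla z+\Gamma z+f .
\]
Choose $p\ge2$ with $1+2/p<2\alpha$. Then choose an integer $s\ge4$ so large that
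\[
\chi:=\frac{1+2/p}{s+\alpha-1+2/p}<\frac{2\alpha}{s+\alpha}.
\]
Lemma \ref{pos} and the $L^p$ boundedness of the Riesz transform give $c_1>0$ with
\begin{equation}\label{Lp}
\frac d{dt}\|\eta\|_{L^p}\le(C\|z\|_3-c_1)\|\eta\|_{L^p}+C\Gamma(1+\|z\|_3^2).
\end{equation}
By Bernstein's inequalities, the Littlewood--Paley block of $\eta$ at frequency $2^j$ has $\|\cdot\|_*$ norm at most
\[
C\min\big(2^{j(1+2/p)}\|\eta\|_{L^p},\ 2^{j(2-s-\alpha)}\|\eta\|_{s+\alpha}\big).
\]
Summation gives $\|\eta\|_*\le C\|\eta\|_{L^p}^{1-\chi}\|\eta\|_{s+\alpha}^\chi$. We also have
\begin{equation}\label{int}
\|\eta\|_s^2\le|\eta|^{2\alpha/(s+\alpha)}\|\eta\|_{s+\alpha}^{2-2\alpha/(s+\alpha)} .
\end{equation}
So the bound \eqref{Q3} contains $\|\eta\|_{s+\alpha}$ to a power less than $2$. Put $Y=\Gamma+\|\eta\|_{L^p}+\|z\|_{s+1}$. By \eqref{Q3}, \eqref{Q4} and Young's inequality,
\[
\frac d{dt}\|\eta\|_s^2+\kappa\|\eta\|_{s+\alpha}^2\le CY^{C} .
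\]
By \eqref{int}, the damping term is at least $cY^{-2\alpha/s}\|\eta\|_s^{2+2\alpha/s}$. Comparison with the corresponding ordinary differential equation gives
\begin{equation}\label{sm}
\|\theta(t)\|_4\le C\big(1+(t-t_0)^{-s/(2\alpha)}\big)\sup_{[t_0,t]}Y^d,\qquad t>t_0,
\end{equation}
with $d$ depending only on $\alpha$, $p$ and $s$.

By Lemma \ref{prod}, the Galerkin method gives local strong solutions, for a time controlled by the $H^3$ norm, and they are smooth if $\theta_0$ is. Estimates \eqref{Lp} and \eqref{sm} show that the smooth ones are global. Approximation and \eqref{ws} extend this, together with the resulting bounds, to $\theta_0\in H^3$. The flow properties follow from uniqueness, and measurability from the approximations. Continuity in $H^3$ follows by interpolating between \eqref{ws} and \eqref{sm}.

[Step 2] For $\tau\le1$ put $\mathcal Z(\tau)=\int_\tau^1\|z\|_3\,dt$. Its mean is at most $C\sigma\Gamma^{-1/2}(1-\tau)$. By the Cauchy--Schwarz and Young inequalities, its Lipschitz constant along Cameron--Martin directions is at most $C\sigma\Gamma^{-1}(1-\tau)^{1/2}$. Gaussian concentration therefore gives, for all $j>0$,
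\[
Ee^{j\mathcal Z(\tau)}\le\exp\big(C(j\sigma\Gamma^{-1/2}+j^2\sigma^2\Gamma^{-2})(1-\tau)\big).
\]
Let $C$ be the constant in \eqref{Lp}. Take $\Gamma=C'\sigma^2$, with $C'$ so large that $e^{C\mathcal Z(\tau)}$ has norm at most $e^{c_1(1-\tau)/2}$ in $L^{4d}(\Omega)$. By the H\"older and Minkowski inequalities,
\[
\varrho=Ce^{2c_1}\Gamma\int_{-\infty}^1e^{C\mathcal Z(\tau)-c_1(1-\tau)}\big(1+\|z(\tau)\|_3^2\big)d\tau
\]
has norm $O(\sigma^2)$ in $L^{2d}(\Omega)$. For $r\le n-1\le t\le n+1$, inequality \eqref{Lp} gives
\[
\|\eta(t)\|_{L^p}\le\|\theta_0-z(r)\|_{L^p}\exp\Big(\int_r^t(C\|z\|_3-c_1)d\tau\Big)+\varrho\circ\vartheta_n .
\]
By Jensen's inequality $CE\|z(0)\|_3\le c_1/2$, and $z$ grows sublinearly. So by the ergodic theorem the first term tends to zero, uniformly on $B$, in both regimes of the statement. In view of \eqref{sm}, we may take
\[
K=C\Big(1+\Gamma+\varrho+\sup_{[-1,1]}\|z\|_{s+1}\Big)^d .
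\]
The supremum has norm $O(\sigma)$ in $L^{2d}(\Omega)$, so $K$ has the stated second moment.
\end{proof}

The embedding $H^4\subset H^3$ is compact, so Proposition \ref{CF} provides a random attractor $\cA$. Balls of $H^4$ are closed in $H^3$. Hence every trajectory on the attractor satisfies $\|\theta(t)\|_4\le K_n$ on $[n,n+1]$.

\begin{theorem}\label{point}
Let $\alpha\in(\frac12,1)$ and $\kappa>0$, let $f$ be smooth and independent of time, and assume (E). There is $\sigma_0$ such that for all $\sigma\ge\sigma_0$ the random attractor of \eqref{sqg} is a single point:
\[
\cA(\omega)=\{\theta_*(\omega)\}\qquad P\text{-a.s.}
\]
For every bounded $B\subset H^3$, almost surely,
\[
\sup_{\theta_0\in B}|S(t,0;\omega)\theta_0-\theta_*(\vartheta_t\omega)|\le e^{-c_0t/6}\quad\text{for all large }t .
\]
The law of $\theta_*$ is the only invariant probability measure on $H^3$.
\end{theorem}

\begin{proof}
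Put $T=\lceil\sigma\rceil$ and $j=4d+1$. Choose $\gamma,R',N$ as in \eqref{par}, with $R=1+\|f\|_3$. Let $\cG$ be the event that $[0,2T]$ is $N$-good and that $K_n\le\sigma^j$ for $0\le n<2T$. By Lemma \ref{prob} and Chebyshev's inequality,
\begin{equation}\label{bad}
P(\cG^c)\le CT\exp(-c\sigma^{\delta_0})+CT\sigma^{4d-2j}\le C\sigma^{-4d-1}.
\end{equation}

[Step 1] Let $\theta^1,\theta^2$ be strong solutions on $[0,2T]$ with $\|\theta^i\|_4\le K_n$ on each $[n,n+1]$. We claim that for large $\sigma$, on $\cG$,
\begin{equation}\label{step}
|\theta^1(2T)-\theta^2(2T)|\le e^{-c_0T/2}|\theta^1(T)-\theta^2(T)| .
\end{equation}
Let $\theta$ be the solution with $\theta(0)=0$, and let $v,v^1,v^2$ be the corresponding solutions of \eqref{v}. By \eqref{H3}, $\|v(T)\|_3\le C_3R'$, where $C_3$ depends only on $\alpha$ and $\kappa$. By \eqref{all}, $|v^i(T)-v(T)|\le C\sigma^{j+1}e^{-c_0T}$. Let $n_1=\lceil\sigma^j\rceil$. Since $(1-P_{n_1})v^i=(1-P_{n_1})(U_\Phi\theta^i-y)$, we get for large $\sigma$
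\[
\|v^i(T)\|_3\le C_3R'+Cn_1^3\sigma^{j+1}e^{-c_0T}+n_1^{-1}(\sigma^j+1)\le R'':=(C_3+3)R' .
\]
We may choose $C_2$ in \eqref{par} so that $N\ge C_0R''^{\,q}$. Then Proposition \ref{contr} applies on $[T,2T]$ with the radius $R''$, the pair $\theta^1,\theta^2$, and $t_0=T$. It gives the factor $CR''e^{-c_0T}$, which is at most $e^{-c_0T/2}$ for large $\sigma$. This proves \eqref{step}.

[Step 2] Outside $\cG$ we use \eqref{ws}. In all cases, the distance between $\theta^1$ and $\theta^2$ is multiplied between the times $T$ and $2T$ by at most $e^{\Xi}$, where
\[
\Xi=-\frac{c_0T}2\mathbf 1_{\cG}+C\mathbf 1_{\cG^c}\sum_{n=T}^{2T-1}K_n .
\]
By \eqref{bad} and the Cauchy--Schwarz inequality, for large $\sigma$,
\[
E\,\Xi\le-\frac{c_0T}4+CT\sigma^{2d}\sigma^{-2d-1/2}\le-\frac{c_0T}5 .
\]
By stationarity, the same bound holds between the times $(i+1)T$ and $(i+2)T$ with $\Xi\circ\vartheta_{iT}$ in place of $\Xi$.

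[Step 3] By invariance, any two points of $\cA(\omega)$ lie on trajectories that stay on the attractor arbitrarily far into the past. Therefore, for every $i\ge1$,
\[
\operatorname{diam}_H\cA(\omega)\le2K_{-iT}\exp\Big(\sum_{l=2}^{i+1}\Xi\circ\vartheta_{-lT}\Big).
\]
By Birkhoff's theorem the sum is asymptotic to $iE\,\Xi$. Also $K_n=o(|n|)$, because $K$ is integrable. So the diameter is zero almost surely.

For large $n$, both $S(t,0;\omega)\theta_0$ and $\theta_*(\vartheta_t\omega)$ obey the bound \eqref{Kn}, uniformly in $\theta_0\in B$. Apply Step 2 and Birkhoff's theorem forward in time, and use \eqref{ws} between multiples of $T$. This gives exponential convergence at any rate less than $c_0/5$. By interpolation with \eqref{Kn}, convergence also holds in $H^3$. Finally, $\theta_*$ depends only on the past of the noise, so its law is invariant. Every solution converges to it in law, so there is no other invariant probability measure.
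\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{prod}]
The first identity in \eqref{Q1} follows from antisymmetry, and the second is its polarization. For \eqref{Q2}, write $\int\{\Lambda^{-1}g,h\}k=-\int\{\Lambda^{-1}g,k\}h$. Then use $|\nabla\Lambda^{-1}g|=|g|$ and $H^{5/2}\subset C^1$.

The rotation fields $X_i=\{x_i,\cdot\}$ are skew-adjoint, commute with $\Lambda$, act as derivations of the bracket, and satisfy $\sum_iX_i^2=\Delta$. Hence $\la g,h\ra_s=\sum_I\la X^Ig,X^Ih\ra$, where $I$ runs over words of length $s$. Expand $X^I\{\psi,g\}$ by the Leibniz rule. The term $\{\psi,X^Ig\}$ is orthogonal to $X^Ig$. Each other term contains $j+1$ derivatives of $\psi$ and $s+1-j$ derivatives of $g$, with $1\le j\le s$. The Gagliardo--Nirenberg inequalities therefore give
\[
|\la\{\psi,g\},g\ra_s|\le C_s\big(\|\psi\|_{C^2}\|g\|_s+\|g\|_{C^1}\|\psi\|_{s+1}\big)\|g\|_s .
\]
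Taking $\psi=\Lambda^{-1}g$ gives \eqref{Q3}. Taking $\psi=\Lambda^{-1}h$, and using that $H^s$ and $H^{s-1}$ obey the Sobolev algebra estimate, gives \eqref{Q4}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pos}]
This is the spherical version of \cite[Lemma A.1]{ZZ13}. Put $h=|g|^{p-2}g$. The formula $\Lambda^{2\alpha}=c_\alpha\int_0^\infty(1-e^{t\Delta})t^{-1-\alpha}dt$ gives
\[
\int h\,\Lambda^{2\alpha}g=\frac12\iint\big(g(x)-g(x')\big)\big(h(x)-h(x')\big)J(x,x')\,dx\,dx' .
\]
Here $J\ge c>0$, because the heat kernel is bounded below for $t\ge1$. The integrand is nonnegative, so replacing $J$ by $c$ gives a lower bound. Since $g$ has mean zero, this lower bound equals $4\pi c\|g\|_{L^p}^p$.
\end{proof}

\end{document}
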